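\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[The Dyson Brownian minor process]{A short proof that the Dyson Brownian minor process is determinantal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the entries of a Hermitian matrix perform stationary Ornstein--Uhlenbeck
processes. Adler, Nordenstam and van Moerbeke showed that the eigenvalues of its
principal minors are determinantal along space-like paths, and found the kernel.

We give a short proof whose only input from random matrix theory is the
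eigenvalue density of a single GUE matrix. A comparison of degrees shows that
certain ratios of Hermite determinants are martingales along every space-like
path. The kernel then comes from the identity $\det(1+AB)=\det(1+BA)$ for finite
matrices. The corresponding theorem for Warren's process is also recovered.
\end{abstract}
\maketitle

\section{Introduction}

Dyson~\cite{Dy62} turned the Gaussian Unitary Ensemble (GUE) into a stationary
process $(B_t)_{t\ge0}$ of $N\times N$ Hermitian matrices. The matrix $B_0$ has
density proportional to $e^{-\Tr B^2}$, and for $t\le t'$
\begin{equation}\label{eq:ou}
B_{t'}=qB_t+\sqrt{1-q^2}\,\tilde B,\qquad q=e^{-(t'-t)},
\end{equation}
where $\tilde B$ is a GUE matrix independent of the process up to time $t$.
The upper left $n\times n$ corner $B^{(n)}_t$ is again a GUE matrix. Its
eigenvalues therefore have density proportional to
\begin{equation}\label{eq:gue}
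\Delta(\lambda)^2\prod_{\alpha=1}^n w(\lambda_\alpha),\qquad w(x)=e^{-x^2},
\end{equation}
where $\Delta$ is the Vandermonde determinant, see~\cite[Chapter 3]{Me04}.

Call a pair $s=(n,t)$ a \emph{site}, and the eigenvalues of $B_t^{(n)}$ the
\emph{particles} at $s$. Together they form the \emph{Dyson Brownian minor
process}. For $s'=(n',t')$ write $s\le s'$ if $n\ge n'$ and $t\le t'$, and $s<s'$
if in addition $s\ne s'$. A \emph{space-like path} is a sequence
$s_1\le\dots\le s_k$, in which repetitions are allowed.

Let $h_m$ be the orthonormal Hermite polynomials for the weight $w$, with
positive leading coefficients. Put
\[
p_\tau(x,y)=\frac{e^{-(y-e^{-\tau}x)^2/(1-e^{-2\tau})}}{\sqrt{\pi(1-e^{-2\tau})}},
\qquad
H^d(x)=\frac{x^{d-1}}{(d-1)!}\,\1\{x\ge0\},
\]
and read $p_0$ and $H^0$ as Dirac deltas. The main theorem
of~\cite{AdNoMo14} is the following.

\begin{theorem}[Adler, Nordenstam, van Moerbeke]\label{thm:main}
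Along any space-like path $s_1\le\dots\le s_k$, the correlation function for
finding a particle at position $x_i$ at site $s_i$, for $i=1,\dots,k$, is
\[
\rho(x_1,\dots,x_k)=\det[K(s_i,x_i;s_j,x_j)]_{i,j=1}^k .
\]
Here, omitting terms in which a Hermite polynomial has negative index,
\begin{multline}\label{eq:series}
K(s,x;s',x')=\\
\begin{cases}
\displaystyle\phantom{-}\sum_{l<0}\sqrt{\frac{(n'+l)!}{(n+l)!}}\,
e^{-l(t'-t)}h_{n+l}(x)h_{n'+l}(x')w(x'),& s\ge s',\\[3ex]
\displaystyle-\sum_{l\ge0}\sqrt{\frac{(n'+l)!}{(n+l)!}}\,
e^{-l(t'-t)}h_{n+l}(x)h_{n'+l}(x')w(x'),& s<s'.
\end{cases}
\end{multline}
The kernel also has the representation
\begin{multline}\label{eq:contour}
K(s,x;s',x')=-\phi(s,x;s',x')\\
+2^{(n'-n)/2}\frac{2}{(2\pi\ii)^2}\int_\gamma du\int_\Gamma dv\,
\frac{v^{n'}}{u^n}\,\frac{e^{-u^2+2ux+v^2-2vx'}}{e^{-(t'-t)}v-u},
\end{multline}
where $\phi=0$ for $s\ge s'$, while for $s<s'$
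\begin{equation}\label{eq:phi}
\phi(s,x;s',x')=2^{(n-n')/2}e^{n'(t'-t)}\int_\R H^{n-n'}(x-y)\,p_{t'-t}(y,x')\,dy .
\end{equation}
The contour $\Gamma$ is an upward vertical line to the right of the origin, and
$\gamma$ is a positively oriented circle around the origin, so small that
$|u|<e^{-(t'-t)}|v|$ on the contours.
\end{theorem}

As usual, $\rho$ is defined up to a null set. We shall see that the series
converges and agrees with~\eqref{eq:contour} whenever $t\ne t'$ or $x\ne x'$.
The case of one time is the GUE minor kernel of~\cite{JoNo06,OkRe06}, and the
case of one level is the extended Hermite kernel of~\cite{NaFo98}.

A companion theorem in~\cite{AdNoMo14} concerns Warren's process~\cite{Wa07}.
There level $n$ consists of $n$ Brownian motions of variance $t/2$, started at
the origin and reflected off the particles of level $n-1$.

\begin{theorem}[Adler, Nordenstam, van Moerbeke]\label{thm:warren}
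Along space-like paths with positive times, Warren's process is determinantal
with kernel
\[
K^{\mathcal W}(s,x;s',x')=\frac1{\sqrt t}\,
K\Bigl((n,\tfrac12\log t),\frac{x}{\sqrt t};\,(n',\tfrac12\log t'),\frac{x'}{\sqrt{t'}}\Bigr).
\]
\end{theorem}

Inserting~\eqref{eq:series} gives the series stated in~\cite{AdNoMo14}.
Inserting~\eqref{eq:contour} gives a double integral with denominator
$\sqrt{t/t'}\,v-u$. (The arXiv version of that paper has $tv-u$ and other
prefactors, apparently by misprint.) The bulk scaling limit studied there is a
separate analysis of formula~\eqref{eq:contour}, which we do not revisit.

The closest earlier work, besides~\cite{AdNoMo14}, is that of Ferrari and
Frings~\cite{FeFr10}, who independently proved the equivalent form of
Theorem~\ref{thm:main} for Brownian entries. Both proofs first find the joint
density of all particles on the path. This takes the Harish-Chandra formula for
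steps in time, Baryshnikov's theorem~\cite{Ba01} for steps in level, and a Markov
property to join the steps. Interlacing is then written as a determinant with
virtual particles, and the kernel is extracted by an Eynard--Mehta theorem for a
varying number of particles~\cite{BoRa05,BoFePrSa07,BoFe08}, which calls for the
inverse of a Gram matrix.

Our proof of Theorem~\ref{thm:main} uses neither the joint density nor any
transition density of the eigenvalues, and it does not use interlacing. It rests
on two elementary facts: Gaussian conditioning does not raise the degree of a
polynomial, and a Schur polynomial does not notice additional variables that are
zero. These yield Proposition~\ref{prop:step}, which treats an arbitrary step in
time and level at once.

Several ingredients are borrowed. The polynomials of Section~\ref{sec:ratios} are
the multivariate Hermite polynomials, see~\cite{BaFo97}, and Hermite polynomials
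of matrix argument are known to give martingales in time, see~\cite{La08}.
Ramanan and Shkolnikov~\cite{RaSh18} test steps in time and in level on symmetric
polynomials to prove that the two intertwine, starting from the explicit
generator and the explicit interlacing density. Comparing degrees in both
directions is a standard device for Lancaster distributions,
see~\cite{DiKhSa08}. Unitary invariance is used here as in the proof of the Markov
property in~\cite{FeFr10}, and the integrals in Lemma~\ref{lem:phi} are of the
kind computed in~\cite{AdNoMo14,FeFr10}. The final use of
$\det(1+AB)=\det(1+BA)$ is a finite-matrix form of the approach of Tracy and
Widom~\cite{TrWi98,TrWi04} to determinantal formulas, including that of Eynard
and Mehta.

Sections~\ref{sec:pp} and~\ref{sec:cond} contain the probabilistic
preliminaries. Section~\ref{sec:def} concerns functions of one variable and shows
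that~\eqref{eq:series} and~\eqref{eq:contour} agree. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:kernel} and Theorem~\ref{thm:warren} in
Section~\ref{sec:warren}.

\section{Point processes}\label{sec:pp}

Fix from now on a space-like path $s_i=(n_i,t_i)$, $i=1,\dots,k$. By definition,
$\rho$ is the density of the expected number of tuples $(x_1,\dots,x_k)$ of
distinct particles with $x_i$ at site $s_i$. The particles at one site almost
surely have different positions. So it is enough to test $\rho$ on products of
bounded intervals $I_1,\dots,I_k$ such that
\begin{equation}\label{eq:disjoint}
I_i\cap I_j=\varnothing\quad\text{whenever $i\ne j$ and $s_i=s_j$.}
\end{equation}
Let $N_i$ be the number of particles at site $s_i$ that lie in $I_i$. Our task is
to show that
\begin{equation}\label{eq:goal}
\E[N_1\cdots N_k]=\int_{I_1\times\dots\times I_k}
\det[K(s_i,x_i;s_j,x_j)]_{i,j=1}^k\,dx .
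\end{equation}
The left side is the coefficient of $\varepsilon_1\cdots\varepsilon_k$ in the
polynomial $\E\prod_i(1+\varepsilon_i)^{N_i}$.

We shall use Andr\'eief's identity, which follows on expanding both determinants:
\begin{equation}\label{eq:andreief}
\frac1{n!}\int_{\R^n}\det[f_\alpha(\lambda_\beta)]\det[g_\alpha(\lambda_\beta)]\,d\lambda
=\det\Bigl[\int_\R f_\alpha g_\beta\,dx\Bigr]_{\alpha,\beta=1}^n .
\end{equation}

\section{Conditioning along space-like paths}\label{sec:cond}

Put $X_i=B^{(n_i)}_{t_i}$, and let $\F_i$ be generated by the eigenvalues of
$X_1,\dots,X_i$. By a polynomial of a Hermitian matrix we mean a polynomial in
the real and imaginary parts of its entries. A symmetric polynomial in the
eigenvalues is such a polynomial, of the same degree, since it can be expressed
through traces of powers.

\begin{lemma}\label{lem:degree}
Let $G$ be a polynomial of degree at most $d$ on matrices of the appropriate
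size, and let $q=e^{-(t_{i+1}-t_i)}$.
\begin{enumerate}
\item[(a)] Both $\E[G(X_i)\mid\F_i]$ and $\E[G(X_{i+1})\mid\F_i]$ are symmetric
polynomials of degree at most $d$ in the eigenvalues of $X_i$.
\item[(b)] $\E[G(X_i)\mid X_{i+1}]=G(qX_{i+1}\oplus0)+R(X_{i+1})$, where $R$ is a
polynomial of degree less than $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a unitary matrix of size $n_i$. Conjugating the whole process by
$U\oplus 1$ preserves its law. It also preserves the eigenvalues of
$X_1,\dots,X_i$, because these matrices have size at least $n_i$. So
$\E[G(UX_iU^*)\mid\F_i]$ does not depend on $U$, and averaging over Haar measure
gives
\[
\E[G(X_i)\mid\F_i]=\int G(UX_iU^*)\,dU .
\]
In this integral $X_i$ may be replaced by the diagonal matrix of its eigenvalues,
in any order. This proves the first half of (a).

By~\eqref{eq:ou}, $X_{i+1}$ is $q$ times a corner of $X_i$, plus a Gaussian matrix
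independent of $X_1,\dots,X_i$. Integrating out the latter reduces the second
half of (a) to the first.

Finally, $Z=X_i-(qX_{i+1}\oplus0)$ is uncorrelated with $X_{i+1}$. Indeed,
corresponding real coordinates of $X_i$ and $X_{i+1}$ have equal variance and
correlation $q$, and all other pairs are uncorrelated. Everything is jointly
Gaussian, so $Z$ is independent of $X_{i+1}$. Expanding
$G((qX_{i+1}\oplus0)+Z)$ and integrating out $Z$ gives (b).
\end{proof}

\section{Definitions and computations}\label{sec:def}

\subsection{Two dual bases}
Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(w)$. For a site
$s=(n,t)$ and an integer $l\ge-n$ put
\[
a^s_l=\frac{e^{lt}}{\sqrt{(n+l)!}}\,h_{n+l},\qquad
b^s_l=e^{-lt}\sqrt{(n+l)!}\;h_{n+l}.
\]
These are dual orthogonal bases of $L^2(w)$. For $l<-n$ put $a_l^s=b_l^s=0$.
The leading coefficient of $h_m$ is $\pi^{-1/4}2^{m/2}/\sqrt{m!}$, so for
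$l\ge-n$
\begin{equation}\label{eq:leading}
b^s_l(x)=\pi^{-1/4}e^{nt}\,(\sqrt2e^{-t}x)^{n+l}+\text{lower terms}.
\end{equation}

For $s\le s'$ define an operator on $L^2(w)$ by
\[
T_{ss'}\,a^{s'}_l=a^s_l\qquad(l\ge-n').
\]
It is bounded, since it sends $h_{n'+l}$ to $h_{n+l}$ times the bounded factor
$e^{-l(t'-t)}\sqrt{(n'+l)!/(n+l)!}$. Checking on basis vectors, we have
\begin{equation}\label{eq:T}
T_{ss}=1,\qquad T_{ss'}T_{s's''}=T_{ss''},\qquad
\langle b^s_l,T_{ss'}g\rangle=\langle b^{s'}_l,g\rangle\quad(l\in\mathbb Z).
\end{equation}

\subsection{Integral representations}
The generating function of the Hermite polynomials gives, for every integer $l$,
\begin{equation}\label{eq:a}
a^s_l(x)=\pi^{-1/4}2^{-(n+l)/2}e^{lt}\,\frac1{2\pi\ii}
\int_\gamma u^{-n-l-1}e^{-u^2+2ux}\,du .
\end{equation}
Define, also for every integer $l$, the continuous function
\begin{equation}\label{eq:c}
c^s_l(x)=\pi^{1/4}2^{(n+l)/2}e^{-lt}\,\frac2{2\pi\ii}
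\int_\Gamma v^{n+l}e^{v^2-2vx}\,dv .
\end{equation}
It does not depend on the choice of the line $\Gamma$ in the right half-plane.
By Rodrigues' formula, $c^s_l=b^s_lw$ for $l\ge-n$.

\begin{lemma}\label{lem:phi}
Let $s<s'$. The function
\begin{equation}\label{eq:Tkernel}
T_{ss'}(x,x'):=\phi(s,x;s',x')-\sum_{-n\le l<-n'}a^s_l(x)c^{s'}_l(x')
\end{equation}
is locally bounded, and $T_{ss'}g(x)=\int T_{ss'}(x,x')g(x')\,dx'$ for bounded
$g$ of compact support. If $t\ne t'$ or $x\neq x'$, then
\begin{equation}\label{eq:Tseries}
T_{ss'}(x,x')=\sum_{l\ge-n'}a^s_l(x)\,b^{s'}_l(x')\,w(x').
\end{equation}
\end{lemma}

\begin{proof}
Put $d=n-n'$ and $q=e^{-(t'-t)}$. By~\eqref{eq:phi},
$0\le\phi\le C(1+|x|+|x'|)^d$, which gives local boundedness. For
$\operatorname{Re}v>0$, a gamma integral and a Gaussian integral give
\begin{align*}
\int_\R e^{-2vx}H^d(x-y)\,dx&=(2v)^{-d}e^{-2vy},\\
\int_\R e^{v^2-2vy}p_{t'-t}(y,x')\,dy&=q^{-1}e^{(v/q)^2-2(v/q)x'}.
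\end{align*}
Apply these under the integral sign in~\eqref{eq:c}, where everything converges
absolutely, and replace $v$ by $qv$. The result is
$\int c^s_l(x)\phi(s,x;s',x')\,dx=c^{s'}_l(x')$. Hence
\[
\langle b^s_l,T_{ss'}(\cdot,x')\rangle=b^{s'}_l(x')w(x')\qquad(l\ge-n),
\]
both sides being zero for $l<-n'$. Integrating against $g(x')$ and
using~\eqref{eq:T}, we see that $\int T_{ss'}(\cdot,x')g(x')\,dx'$ and $T_{ss'}g$
have the same Hermite coefficients. So they are equal.

The same formula says that~\eqref{eq:Tseries} is the Hermite series of
$T_{ss'}(\cdot,x')$. The Hermite series of a piecewise smooth function in
$L^2(w)$ converges to it at each point of continuity~\cite[\S4.15]{Le72}.
Our function is smooth if $t<t'$, and is a polynomial on each side of $x'$ if
$t=t'$.
\end{proof}

By~\eqref{eq:Tseries}, the kernel~\eqref{eq:series} can be written as
\begin{equation}\label{eq:K}
K(s,x;s',x')=\sum_{l<0}a^s_l(x)\,b^{s'}_l(x')\,w(x')-\1\{s<s'\}\,T_{ss'}(x,x').
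\end{equation}
By~\eqref{eq:Tkernel} this equals $-\phi+\sum_{l<0}a^s_l(x)c^{s'}_l(x')$ when
$s<s'$. The same is true when $s\ge s'$, as then only $l\ge-n\ge-n'$ contribute.
Now insert~\eqref{eq:a} and~\eqref{eq:c} and sum the geometric series
\[
\sum_{l<0}u^{-l-1}(qv)^l=\frac1{qv-u},\qquad q=e^{-(t'-t)},
\]
which converges uniformly on the contours. This gives~\eqref{eq:contour}, so the
two formulas for $K$ agree.

\section{The kernel}\label{sec:kernel}

\subsection{Ratios of determinants}\label{sec:ratios}
Let $\lambda_1,\dots,\lambda_n$ be the particles at the site $s=(n,t)$. For
$g_1,\dots,g_n\in L^2(w)$ define the random variable
\[
[g_1,\dots,g_n]_s=\frac{\det[g_\alpha(\lambda_\beta)]}{\det[a^s_{-\alpha}(\lambda_\beta)]},
\]
where $\alpha$ and $\beta$ run from $1$ to $n$. For a partition
$\mu=(\mu_1\ge\dots\ge\mu_n\ge0)$, of size $|\mu|=\sum\mu_\alpha$, put
\[
P^s_\mu=[a^s_{\mu_1-1},\dots,a^s_{\mu_n-n}]_s,\qquad
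Q^s_\mu=\frac{\det[b^s_{\mu_\alpha-\alpha}(\lambda_\beta)]}{\det[b^s_{-\alpha}(\lambda_\beta)]}.
\]
These two are nonzero multiples of each other. Trailing zeros of a partition are
ignored, and we set $Q_\mu^s=0$ if $\mu$ has more than $n$ nonzero parts.

Both denominators are nonzero multiples of $\Delta(\lambda)$. So the
density~\eqref{eq:gue} on $\R^n$ is
$\frac1{n!}\det[a^s_{-\alpha}(\lambda_\beta)]\det[b^s_{-\alpha}(\lambda_\beta)]\prod w(\lambda_\beta)$,
the constant being fixed by~\eqref{eq:andreief}. The same identity now gives
\begin{equation}\label{eq:orth}
\E\,[g_1,\dots,g_n]_s=\det[\langle b^s_{-\alpha},g_\beta\rangle],\qquad
\E[P^s_\mu Q^s_\nu]=\delta_{\mu\nu},
\end{equation}
and
\begin{equation}\label{eq:bounded}
\E\bigl([g_1,\dots,g_n]_s^2\bigr)=C_s\det[\langle g_\alpha,g_\beta\rangle]
\le C_s\prod_\alpha\|g_\alpha\|^2 .
\end{equation}

Recall the Schur polynomials
$S_\mu(\lambda)=\det[\lambda_\beta^{n+\mu_\alpha-\alpha}]/\det[\lambda_\beta^{n-\alpha}]$,
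which are homogeneous of degree $|\mu|$. They form a basis of the symmetric
polynomials, because their numerators form a basis of the alternating ones.
Putting $\lambda_n=0$ in the two determinants shows that
\begin{equation}\label{eq:stable}
S_\mu(\lambda_1,\dots,\lambda_{n-1},0)=S_\mu(\lambda_1,\dots,\lambda_{n-1}),
\end{equation}
where $S_\mu=0$ if $\mu$ has more nonzero parts than there are variables.
By~\eqref{eq:leading}, $Q^s_\mu$ is a symmetric polynomial of the form
\begin{equation}\label{eq:top}
Q^s_\mu=S_\mu(\sqrt2e^{-t}\lambda)+\text{terms of degree less than $|\mu|$}.
\end{equation}
So the $Q^s_\mu$ with $|\mu|\le d$ span the symmetric polynomials of degree at
most $d$, and so do the $P_\mu^s$. In particular, by~\eqref{eq:orth}, $P^s_\mu$ is
orthogonal to every symmetric polynomial of degree less than $|\mu|$.

\subsection{One step along the path}
The heart of the proof is that each $P_\mu$ is a martingale. The first example is
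$P^s_{(1)}=\sqrt2\,e^t\Tr B^{(n)}_t/n$.

\begin{proposition}\label{prop:step}
Let $s=s_i=(n,t)$ and $s'=s_{i+1}=(n',t')$. For every partition $\mu$ with at most
$n'$ parts,
\begin{equation}\label{eq:martingale}
\E[P^{s'}_\mu\mid\F_i]=P^s_\mu .
\end{equation}
Consequently, for all $g_1,\dots,g_{n'}\in L^2(w)$,
\begin{equation}\label{eq:step}
\E\bigl([g_1,\dots,g_{n'}]_{s'}\bigm|\F_i\bigr)
=[T_{ss'}g_1,\dots,T_{ss'}g_{n'},\,a^s_{-n'-1},\dots,a^s_{-n}]_s .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:degree}(a) and~\eqref{eq:orth},
\[
\E[P^{s'}_\mu\mid\F_i]=\sum_{|\nu|\le|\mu|}\kappa_\nu P^s_\nu,
\qquad\text{where}\quad \kappa_\nu=\E[P^{s'}_\mu Q^s_\nu].
\]
We compute $\kappa_\nu$ by conditioning in the other direction.
Lemma~\ref{lem:degree}(b) multiplies the matrix by $q$ and pads it with zeros.
In the top term of~\eqref{eq:top} the factor $q$ turns $e^{-t}$ into $e^{-t'}$,
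and the zeros drop out by~\eqref{eq:stable}. Thus
\[
\E[Q^s_\nu\mid X_{i+1}]=Q^{s'}_\nu+R(X_{i+1}),\qquad \deg R<|\nu|\le|\mu| .
\]
By Lemma~\ref{lem:degree}(a), $\E[R(X_{i+1})\mid\F_{i+1}]$ is a symmetric
polynomial of degree less than $|\mu|$, so $R(X_{i+1})$ is orthogonal to
$P^{s'}_\mu$. Hence $\kappa_\nu=\E[P^{s'}_\mu Q^{s'}_\nu]=\delta_{\mu\nu}$, which
proves~\eqref{eq:martingale}.

Both sides of~\eqref{eq:step} are multilinear and alternating in the $g_\alpha$,
and continuous by~\eqref{eq:bounded}. So it suffices to take
$g_\alpha=a^{s'}_{l_\alpha}$ with $l_1>\dots>l_{n'}\ge-n'$. That case
is~\eqref{eq:martingale} with $\mu_\alpha=l_\alpha+\alpha$.
\end{proof}

\subsection{The generating function}
From here on we write $i$ for $s_i$ in subscripts and superscripts. Let
$f_i=\varepsilon_i\1_{I_i}$. For $l<0$ define $\psi^k_l,\dots,\psi^1_l\in L^2(w)$,
in this order, by
\begin{equation}\label{eq:psi}
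\psi^i_l=a^i_l+\sum_{j>i}T_{ij}(f_j\psi^j_l).
\end{equation}

\begin{lemma}\label{lem:gen}
We have
\begin{equation}\label{eq:gen}
\E\prod_{i=1}^k(1+\varepsilon_i)^{N_i}
=\det\Bigl[\delta_{lm}+\sum_{j=1}^k\langle b^j_l,f_j\psi^j_m\rangle\Bigr]_{l,m=-n_1}^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The factor $F_i=(1+\varepsilon_i)^{N_i}$ is the product of $1+f_i$ over the
particles at $s_i$. So multiplying a bracket at $s_i$ by $F_i$ multiplies each of
its entries by $1+f_i$. We claim that
\[
\E[F_{i+1}\cdots F_k\mid\F_i]=[\psi^i_{-1},\dots,\psi^i_{-n_i}]_i .
\]
For $i=k$ both sides are $1$. To pass from $i+1$ to $i$, multiply by $F_{i+1}$ and
apply~\eqref{eq:step}. The entries with $l\ge-n_{i+1}$ become
$T_{i,i+1}((1+f_{i+1})\psi^{i+1}_l)$, which is $\psi^i_l$ by~\eqref{eq:T}
and~\eqref{eq:psi}. The new entries are $a^i_l$ with $l<-n_{i+1}$. These also
equal $\psi^i_l$, because for such $l$ all $\psi^j_l$ with $j>i$ vanish. This
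proves the claim.

Take $i=1$, multiply by $F_1$ and use~\eqref{eq:orth}. The expectation is
$\det[\langle b^1_l,(1+f_1)\psi^1_m\rangle]$, which is~\eqref{eq:gen}
by~\eqref{eq:psi} and~\eqref{eq:T}.
\end{proof}

\subsection{Reading off the correlations}\label{sec:finale}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Iterating~\eqref{eq:psi} turns the sum in~\eqref{eq:gen} into the sum, over all
nonempty chains $j_1<\dots<j_r$, of
\begin{equation}\label{eq:chain}
\langle b^{j_1}_l,\,f_{j_1}T_{j_1j_2}f_{j_2}\cdots T_{j_{r-1}j_r}f_{j_r}a^{j_r}_m\rangle .
\end{equation}
For $x\in\R^k$ define finite matrices, with $1\le i,j\le k$ and $-n_1\le l<0$, by
\[
\mathsf A_{il}=a^i_l(x_i),\qquad
\mathsf B_{lj}=b^j_l(x_j)w(x_j),\qquad
\mathsf W_{ij}=\1\{s_i<s_j\}\,T_{ij}(x_i,x_j),
\]
and let $\mathsf D=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_k)$.
Then~\eqref{eq:chain} equals
\[
\varepsilon_{j_1}\cdots\varepsilon_{j_r}\int_{I_{j_1}\times\dots\times I_{j_r}}
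\mathsf B_{lj_1}\mathsf W_{j_1j_2}\cdots\mathsf W_{j_{r-1}j_r}\mathsf A_{j_rm}
\,dx_{j_1}\cdots dx_{j_r}.
\]
If the sites in the chain are distinct, this is Lemma~\ref{lem:phi}. If two
consecutive ones coincide, both expressions vanish: for $i<j$ with $s_i=s_j$ we
have $\mathsf W_{ij}=0$, and $f_iT_{ij}f_j=f_if_j=0$ by~\eqref{eq:disjoint}.

Expand the determinant~\eqref{eq:gen} and take the coefficient of
$\varepsilon_1\cdots\varepsilon_k$. In each product that contributes, every index
$j$ lies in exactly one chain, so the integrals merge into one integral over
$I_1\times\dots\times I_k$. Its integrand is the coefficient of
$\varepsilon_1\cdots\varepsilon_k$ in the same determinant with the integral signs
removed. Since $\mathsf W$ is strictly upper triangular, that determinant is
\begin{align*}
\det\bigl(1+\mathsf{BD}(1-\mathsf{WD})^{-1}\mathsf A\bigr)
&=\det\bigl(1+(1-\mathsf{WD})^{-1}\mathsf{ABD}\bigr)\\
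&=\det\bigl(1+(\mathsf{AB}-\mathsf W)\mathsf D\bigr),
\end{align*}
where the last step multiplies by $\det(1-\mathsf{WD})=1$. The coefficient in
question is therefore $\det(\mathsf{AB}-\mathsf W)$. By~\eqref{eq:K},
$(\mathsf{AB}-\mathsf W)_{ij}=K(s_i,x_i;s_j,x_j)$ for almost every $x$. This
proves~\eqref{eq:goal}.
\end{proof}

\section{Warren's process}\label{sec:warren}

Let $Y^n(t)$ be the increasingly ordered vector of particles on level $n$ of
Warren's process. We quote three properties from its construction
in~\cite[Sections 3 and 4 of the arXiv version]{Wa07}.
\begin{enumerate}
\item[(W1)] The vector $Y^n(t)/\sqrt t$ has the law~\eqref{eq:gue}. The process
$Y^n$ is Markov, and its transition density from $x$ at time $t$ to $y$ at time
$t'$ is a constant times
$\frac{\Delta(y)}{\Delta(x)}\det[e^{-(x_\alpha-y_\beta)^2/(t'-t)}]$.
\item[(W2)] Given the path of $Y^{n+1}$ on $[0,t]$, ending at $x$, the vector
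$Y^n(t)$ has density $n!\,\Delta(y)/\Delta(x)$ on the set
$x_1\le y_1\le x_2\le\dots\le y_n\le x_{n+1}$.
\item[(W3)] The conditional law of the levels above $n$ on $[0,t]$, given the
entire paths of $Y^1,\dots,Y^n$, depends only on the path of $Y^n$ on $[0,t]$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:warren}]
Regard $Y^n(t)/\sqrt t$ as the particles at the site $(n,\tau)$, where
$\tau=\frac12\log t$. Attach to this site the $\sigma$-field generated by the
levels $n,n+1,\dots$ on $[0,t]$. These $\sigma$-fields increase along space-like
paths. Lemma~\ref{lem:gen} and Section~\ref{sec:finale} used only the
law~\eqref{eq:gue} at each site and the identity~\eqref{eq:step}, and the sign of
the times played no role. So it remains to check~\eqref{eq:step}. By the tower
property and~\eqref{eq:T}, it is enough to treat a step in time and a step down by
one level. Let the $g_\alpha$ first be bounded with compact support.

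For a step in time, (W1) and (W3) show that the rescaled particles move with a
density proportional to
$\frac{\Delta(y)}{\Delta(x)}\det[p_{\tau'-\tau}(x_\alpha,y_\beta)]$. By
Lemma~\ref{lem:phi}, the kernel of $T_{ss'}$ is a multiple of $p_{\tau'-\tau}$. So
\eqref{eq:andreief} gives~\eqref{eq:step} up to a constant factor.

For a step from level $n+1$ to level $n$, put
$G_\alpha(x)=\int_{-\infty}^xg_\alpha$. By (W2) and (W3), the left side
of~\eqref{eq:step} is a constant times
\[
\frac{\det[G_\alpha(x_{\beta+1})-G_\alpha(x_\beta)]_{\alpha,\beta=1}^n}{\Delta(x)},
\]
and hence a constant times $[G_1,\dots,G_n,1]_s$. By Lemma~\ref{lem:phi},
$T_{ss'}g_\alpha-\sqrt2\,G_\alpha$ is a constant function, as is $a^s_{-n-1}$. So
again~\eqref{eq:step} holds up to a constant factor.

In both cases the identity extends to $L^2(w)$ by~\eqref{eq:bounded}, and the
choice $g_\alpha=a^{s'}_{-\alpha}$ shows that the factor is $1$. Undoing the
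rescaling produces the Jacobian $1/\sqrt t$ in $K^{\mathcal W}$.
\end{proof}

\begin{thebibliography}{BoFePrSa07}

\bibitem[AdNoMo14]{AdNoMo14}
M.~Adler, E.~Nordenstam and P.~van Moerbeke.
The Dyson Brownian minor process.
\emph{Ann. Inst. Fourier} 64 (2014), 971--1009. arXiv:1006.2956.

\bibitem[Ba01]{Ba01}
Yu.~Baryshnikov. GUEs and queues.
\emph{Probab. Theory Related Fields} 119 (2001), 256--274.

\bibitem[BaFo97]{BaFo97}
T.~H. Baker and P.~J. Forrester.
The Calogero--Sutherland model and generalized classical polynomials.
\emph{Comm. Math. Phys.} 188 (1997), 175--216.

\bibitem[BoFe08]{BoFe08}
A.~Borodin and P.~L. Ferrari.
Large time asymptotics of growth models on space-like paths I: PushASEP.
\emph{Electron. J. Probab.} 13 (2008), 1380--1418.

\bibitem[BoFePrSa07]{BoFePrSa07}
A.~Borodin, P.~L. Ferrari, M.~Pr\"ahofer and T.~Sasamoto.
Fluctuation properties of the TASEP with periodic initial configuration.
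\emph{J. Stat. Phys.} 129 (2007), 1055--1080.

\bibitem[BoRa05]{BoRa05}
A.~Borodin and E.~M. Rains.
Eynard--Mehta theorem, Schur process, and their Pfaffian analogs.
\emph{J. Stat. Phys.} 121 (2005), 291--317.

\bibitem[DiKhSa08]{DiKhSa08}
P.~Diaconis, K.~Khare and L.~Saloff-Coste.
Gibbs sampling, exponential families and orthogonal polynomials.
\emph{Statist. Sci.} 23 (2008), 151--178.

\bibitem[Dy62]{Dy62}
F.~J. Dyson. A Brownian-motion model for the eigenvalues of a random matrix.
\emph{J. Math. Phys.} 3 (1962), 1191--1198.

\bibitem[FeFr10]{FeFr10}
P.~L. Ferrari and R.~Frings.
On the partial connection between random matrices and interacting particle systems.
\emph{J. Stat. Phys.} 141 (2010), 613--637. arXiv:1006.3946.

\bibitem[JoNo06]{JoNo06}
K.~Johansson and E.~Nordenstam. Eigenvalues of GUE minors.
\emph{Electron. J. Probab.} 11 (2006), 1342--1371.

\bibitem[La08]{La08}
S.~Lawi. Hermite and Laguerre polynomials and matrix-valued stochastic processes.
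\emph{Electron. Commun. Probab.} 13 (2008), 67--84.

\bibitem[Le72]{Le72}
N.~N. Lebedev. \emph{Special Functions and Their Applications}. Dover, 1972.

\bibitem[Me04]{Me04}
M.~L. Mehta. \emph{Random Matrices}, third edition. Elsevier, 2004.

\bibitem[NaFo98]{NaFo98}
T.~Nagao and P.~J. Forrester.
Multilevel dynamical correlation functions for Dyson's Brownian motion model of
random matrices. \emph{Phys. Lett. A} 247 (1998), 42--46.

\bibitem[OkRe06]{OkRe06}
A.~Okounkov and N.~Reshetikhin. The birth of a random matrix.
\emph{Mosc. Math. J.} 6 (2006), 553--566.

\bibitem[RaSh18]{RaSh18}
K.~Ramanan and M.~Shkolnikov.
Intertwinings of beta-Dyson Brownian motions of different dimensions.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 1152--1163.
arXiv:1608.01597.

\bibitem[TrWi98]{TrWi98}
C.~A. Tracy and H.~Widom.
Correlation functions, cluster functions, and spacing distributions for random
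matrices. \emph{J. Stat. Phys.} 92 (1998), 809--835.

\bibitem[TrWi04]{TrWi04}
C.~A. Tracy and H.~Widom. Differential equations for Dyson processes.
\emph{Comm. Math. Phys.} 252 (2004), 7--41.

\bibitem[Wa07]{Wa07}
J.~Warren. Dyson's Brownian motions, intertwining and interlacing.
\emph{Electron. J. Probab.} 12 (2007), 573--590. arXiv:math/0509720.

\end{thebibliography}

\end{document}
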